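# A one-page proof that no tree has three strongly cospectral vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coutinho, Juliano and Spier proved that three vertices separated from one another by a cut vertex cannot be pairwise strongly cospectral. They deduced that no tree has three pairwise strongly cospectral vertices. We prove both results by one short argument that uses only the spectral theorem. If three such vertices existed, the median of three rational functions would be non-increasing on the whole real line, yet negative near $-\infty$ and positive near $+\infty$.

## 1. Introduction

Let $A$ be a real symmetric matrix. Its *graph* $G$ has the indices of $A$ as vertices, with $i\ne j$ adjacent when $A_{ij}\neq0$. The main example is the adjacency matrix of a graph. For $\theta\in\mathbb R$, let $E_\theta$ be the orthogonal projection onto $\ker(\theta I-A)$, so $E_\theta=0$ unless $\theta$ is an eigenvalue. Let $e_i$ denote the standard basis vectors. Vertices $i$ and $j$ are *strongly cospectral* if
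$$E_\theta e_i=\pm E_\theta e_j\qquad\text{for every }\theta,$$
where the sign may depend on $\theta$.

**Previous work.** Godsil and Smith [2] developed the theory of this relation, which is a necessary condition for state transfer in quantum walks. They asked whether a tree can have three pairwise strongly cospectral vertices. Coutinho, Juliano and Spier [1] answered the question by proving the following for adjacency matrices. (Statement numbers refer to the arXiv version of [1].)

* **(A)** [1, Theorem 7] Three vertices of a graph $G$ that lie in distinct components of $G\setminus v$, for some vertex $v$, are not pairwise strongly cospectral.
* **(B)** [1, Corollary 8] No tree has three pairwise strongly cospectral vertices.

Theirs is the only earlier proof I know of. It rests on a key lemma about ratios of characteristic polynomials, which is established through a chain of nine lemmas and corollaries. For (B), it also needs a separate Perron–Frobenius argument when the three vertices lie on a path.

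**What is new.** We give a self-contained one-page proof of the following statement, which contains both (A) and (B).

> **Theorem.** Let $A$ be a real symmetric matrix with graph $G$, and let $a,b,c$ be distinct vertices. Suppose that some vertex $v$, possibly one of $a,b,c$, lies on every path of $G$ joining two of $a,b,c$. Then $a,b,c$ are not pairwise strongly cospectral.

Statement (A) is the case $v\notin\{a,b,c\}$. For (B), given three vertices of a tree, let $v$ be the vertex of the $a$–$b$ path nearest to $c$. It lies on all three paths joining two of $a,b,c$, so the theorem applies.

The theorem also covers Laplacians and arbitrary real edge and loop weights, but the contribution of this note is the proof. Section 3 compares it with the original and says which ideas come from [1].

## 2. The proof

By the spectral theorem,
$$R(t):=(tI-A)^{-1}=\sum_\theta\frac{E_\theta}{t-\theta},\qquad (E_\theta)_{ij}=\langle E_\theta e_i,E_\theta e_j\rangle. \tag{1}$$
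Let $B$ be $A$ with row and column $v$ deleted. Let $S(t)$ be $(tI-B)^{-1}$ with a zero row and column inserted at $v$, and put $g_i=S_{ii}$. Then $g_v=0$. For $i\neq v$, formula (1) applied to $B$ gives a finite sum
$$g_i(t)=\sum_\theta\frac{w_{i,\theta}}{t-\theta},\qquad w_{i,\theta}\ge0,\qquad\sum_\theta w_{i,\theta}=1. \tag{2}$$

Suppose that $a,b,c$ are pairwise strongly cospectral. Then $R_{aa}=R_{bb}=R_{cc}$ by (1). Call this rational function $f$. The hypotheses are symmetric in $a,b,c$, so Steps 1 and 2 hold for every ordering of these three vertices.

**Step 1. Two identities.** We start from the standard Schur complement formula
$$S=R-\frac{Re_ve_v^{\mathsf T}R}{R_{vv}}.$$
To check it, note that $R_{vv}\not\equiv0$, since $tR_{vv}\to1$ as $t\to\infty$. The right side vanishes in row and column $v$. Multiplying it on the left by $tI-A$ gives a matrix that agrees with $I$ outside row $v$. So its remaining block is the inverse of $tI-B$, as required.

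For distinct $i,j\in\{a,b,c\}$ we have $S_{ij}=0$, because either one of them is $v$ or they lie in different components of $G\setminus v$. Hence
$$f-g_i=\frac{R_{iv}^2}{R_{vv}},\qquad R_{ij}=\frac{R_{iv}R_{jv}}{R_{vv}},$$
and therefore
$$(f-g_a)\,R_{bc}=R_{ab}R_{ac}, \tag{3}$$
$$(f-g_a)(f-g_b)=R_{ab}^2. \tag{4}$$

**Step 2. At a pole of $g_a$, the functions $g_b$ and $g_c$ have the same finite limit.** Let $\theta$ be a pole of $g_a$, with residue $w>0$. Write $E_\theta e_b=\beta E_\theta e_a$ and $E_\theta e_c=\gamma E_\theta e_a$ with $\beta,\gamma\in\{1,-1\}$, and put $\rho=\|E_\theta e_a\|^2$. Multiply (3) by $(t-\theta)^2$ and let $t\to\theta$. By (1) and (2),
$$(\rho-w)\cdot\beta\gamma\rho=\beta\rho\cdot\gamma\rho .$$
Thus $w\rho=0$, so $\rho=0$. This means $E_\theta e_a=0$, so by (1) neither $f$ nor $R_{ab}$ has a pole at $\theta$. Since $g_a$ does have one, (4) gives
$$f-g_b=\frac{R_{ab}^2}{f-g_a}\longrightarrow0\qquad(t\to\theta).$$
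So $g_b(t)\to f(\theta)$, and likewise $g_c(t)\to f(\theta)$.

**Step 3. The median.** For real $t$ outside the finitely many poles of $g_a,g_b,g_c$, let $m(t)$ be the median (middle value) of the three numbers $g_a(t),g_b(t),g_c(t)$. On an interval free of these poles, each $g_i$ is continuous and non-increasing, by (2) or because it is zero. The median is continuous and non-decreasing in each argument, so $m$ is also continuous and non-increasing there.

The median of three numbers lies weakly between any two of them. So, by Step 2, at each pole $m$ is squeezed between two functions with the same finite two-sided limit. Hence $m$ extends to a continuous non-increasing function on all of $\mathbb R$.

However, at least two of $a,b,c$ differ from $v$. For these vertices, (2) shows that $g_i(t)$ has the sign of $t$ when $|t|$ is large. So $m$ is negative near $-\infty$ and positive near $+\infty$, which is impossible for a non-increasing function. $\blacksquare$

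## 3. Comparison with the original proof

Two ideas are taken from [1]. For an adjacency matrix and $i\neq v$, Cramer's rule shows that $1/g_i$ is the function $\alpha_i^{G\setminus v}$ studied there. When $v\notin\{a,b,c\}$, the conclusion of Step 2 is thus the key lemma [1, Lemma 6] in reciprocal form. The idea of reaching a contradiction by following these monotone functions along the real line also comes from [1].

There are two simplifications.

1. **The key lemma reduces to two limits.** The proof in [1] first translates strong cospectrality into a condition on the poles of a ratio of characteristic polynomials, using a theorem of [2]. It uses a path-sum identity to introduce further rational functions $\lambda_{ij}^G$, and sets up rules for arithmetic with $\infty$. It then treats separately the cases where $\lambda_{ij}^G(\theta)$ is zero, finite and nonzero, or infinite, in subgraphs with up to four vertices deleted. This occupies all of [1, Section 4] (statements 9–17). Here the definition of strong cospectrality is substituted directly into (3), and (4) finishes the argument. None of that machinery is needed, and only the vertex $v$ is ever deleted.

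2. **One argument covers every position of the three vertices.** In [1], three vertices on a path of a tree are excluded by a separate Perron–Frobenius argument, which shows that they are not even pairwise cospectral [1, Lemma 5]. Here they are simply the case $v\in\{a,b,c\}$, where one $g_i$ is zero. The sign of a median is determined by any two entries of the same sign, so this case needs no separate treatment.
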